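\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\begin{document}

\title{Global separable quantizations of St\"ackel systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every St\"ackel system on a complete Riemannian manifold has a
separable quantization defined on the whole manifold, including the points
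where separation coordinates do not exist. It is the minimal quantization in a
smooth metric conformal to the kinetic one, and we give this metric explicitly.
No condition is imposed on the St\"ackel matrix or on the singularities of the
coordinate web. The theorem of B\l aszak, Marciniak and Doma\'nski, and its
extension by Kress and Matveev, give such a quantization inside one chart of
separation coordinates. On a closed manifold our operators are essentially
self-adjoint and have a common orthonormal eigenbasis. Without completeness a
separable minimal quantization still exists near every point, but we show that
it may fail to exist globally.
\end{abstract}

\section{Introduction}

A St\"ackel system consists of $n$ Hamiltonians in involution, quadratic in
momenta, whose Hamilton--Jacobi equations separate in common orthogonal
coordinates. One would like to replace these Hamiltonians by commuting
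operators whose eigenvalue problems separate as well. Robertson \cite{Rob} and
Eisenhart \cite{Eis} found that the Laplace--Beltrami quantization achieves
this only when the Ricci tensor is diagonal in the separation coordinates (see
\cite{BCR} for the precise statement).

B\l aszak, Marciniak and Doma\'nski \cite{BMD} allowed the metric used in the
quantization to differ from the kinetic metric. They obtained separable
quantizations for all St\"ackel matrices made of monomials, and conjectured
that every St\"ackel system has them. Kress and Matveev \cite{KM} proved the
conjecture for an arbitrary St\"ackel matrix $S$, by using the volume form
$\det S\,d\lambda_1\cdots d\lambda_n$. As far as we know, this is the strongest
general result on the problem.

Both theorems concern a domain of separation coordinates on which $S$ is
invertible. Such domains usually do not cover the configuration space: they
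miss the foci of elliptic coordinates, the axis of spherical coordinates, the
umbilics of an ellipsoid. The classical Hamiltonians are smooth at these
points, while the volume form above may vanish or blow up there. This form also
changes when the coordinates are reparametrized, so operators constructed in
different charts need not agree. Global results are known in cases where the
Riemannian volume itself can be used, such as surfaces, spaces of constant
curvature and geodesically equivalent metrics \cite{MT}. In this paper we prove
the general statement:
\begin{quote}
\emph{Every St\"ackel system on a complete Riemannian manifold has a separable
minimal quantization whose operators are smooth and commute on the whole
manifold.}
\end{quote}
The proof requires an analysis of the singular points. These are well
understood in dimension two \cite{BMF,Akp}. In higher dimensions Kiyohara
\cite{Kiy} studied them under a nondegeneracy (properness) assumption, which we
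do not make. We do assume that the kinetic metric is positive definite. Near a
point where separation coordinates exist this is no restriction, since some
linear combination of the Hamiltonians is definite there. We claim nothing
about singular points of indefinite metrics.

The plan is the following. Section \ref{s2} fixes the setting and recalls the
theory in one chart. Section \ref{s3} describes a classical system near an
arbitrary point. Certain round spheres may shrink to such a point, and Section
\ref{s4} shows that on a complete manifold the spheres coming from different
points are compatible. In Section \ref{s5} we construct the quantization and
prove the main result (Theorem \ref{main}). Section \ref{s6} contains its
spectral consequences and two examples, the second of which shows that
completeness cannot be dropped. One geometric argument is postponed to the
Appendix.

\section{Preliminaries -- quantization in one separation chart}\label{s2}

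Let $(Q,g)$ be a connected $n$-dimensional Riemannian manifold without
boundary, and let $G=g^{-1}$. Smooth means $C^\infty$. We identify a symmetric
$(2,0)$-tensor $A$ with the function $A^{ij}p_ip_j$ on $T^*Q$. A
\emph{St\"ackel algebra} is an $n$-dimensional real vector space $\cK$ of smooth
tensors of this kind such that $G\in\cK$, the elements of $\cK$ Poisson commute,
and the operators $Ag$, $A\in\cK$, commute at each point. In particular $\cK$
consists of Killing tensors. A \emph{St\"ackel system} on $(Q,g)$ is a set of
smooth Poisson commuting functions
\begin{equation}\label{H}
H_r=\tfrac12A_r^{ij}p_ip_j+V_r(x),\qquad r=1,\dots,n,
\end{equation}
where $A_1=G,A_2,\dots,A_n$ is a basis of a St\"ackel algebra. A point is
\emph{regular} if no nonzero element of $\cK$ vanishes there, and
\emph{singular} otherwise.

We use the following known facts.
\begin{enumerate}
\item[(F1)] A Killing tensor of valence two on a connected manifold is zero if
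its $2$-jet vanishes at one point \cite{Wolf}.
\item[(F2)] Near a regular point there are orthogonal coordinates $\lambda_i$,
with momenta $\mu_i$, which diagonalize $\cK$. They are unique up to order and
separate reparametrizations. The element $S_i\in\cK$ whose value at the point
$\lambda$ is $\mu_i^2$ depends only on $\lambda_i$ \cite{Eis,KaM1,AM}.
\item[(F3)] If $g$ has constant curvature, then its volume density $\omega_g$
has the form (\ref{sep}) below \cite{Rob,Eis}.
\item[(F4)] Orthogonal separation coordinates on an open subset of Euclidean
$\R^n$, $n\geq2$, diagonalize a concircular tensor, that is, a tensor
$L=L_0+x\otimes b+b\otimes x+m\,x\otimes x$ with constant $L_0,b,m$, which is
not a multiple of the identity (\cite{KaM2}; in this form it is the KEM
Separation Theorem of \cite{RM}).
\item[(F5)] A smooth function of $(y,t)$ which is even in $t$ is a smooth
function of $(y,t^2)$ \cite{Whi}.
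\end{enumerate}
Writing $S_i=\sum_rS_{ir}(\lambda_i)A_r$ we get the St\"ackel matrix $S$. We
call the vectors $S_i\in\cK$ its \emph{rows}.

\begin{lemma}\label{dense}
Regular points are dense. A Killing tensor of $g$ which is diagonal in some
chart of separation coordinates belongs to $\cK$.
\end{lemma}

\begin{proof}
Near each point of a dense open set there is a smooth orthonormal frame $e_i$
diagonalizing $\cK$. For a tensor $\sum\beta_je_j\otimes e_j$ the Killing
equation gives
\[
e_i(\beta_j)=2(\beta_i-\beta_j)\,g(\nabla_{e_j}e_j,e_i).
\]
This linear system determines all the derivatives of the $\beta_j$. Hence a
diagonal Killing tensor vanishing at one such point vanishes nearby, and
everywhere by (F1). This proves the first claim. For the second, subtract the
element of $\cK$ which has the same value at a point of the chart.
\end{proof}

The \emph{minimal quantization} of (\ref{H}) in a metric $\bar g$ is
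\begin{equation}\label{min}
\hat H_r=-\frac{\hbar^2}{2}\bar\nabla_iA_r^{ij}\bar\nabla_j+V_r
=-\frac{\hbar^2}{2f}\,\partial_i\,fA_r^{ij}\,\partial_j+V_r,
\qquad \omega_{\bar g}=f\,|dx| .
\end{equation}
It depends only on the density $\omega_{\bar g}$ and is symmetric on
$C_c^\infty(Q)\subset L^2(Q,\omega_{\bar g})$. In separation coordinates the
involutivity of (\ref{H}) gives $A_r^{jj}\partial_jV_s=A_s^{jj}\partial_jV_r$
for each $j$, so that $\sigma_i=\sum_rS_{ir}V_r$ depends only on $\lambda_i$.
The cofactor $(S^{-1})_{ri}\det S$ does not depend on $\lambda_i$. Therefore
\[
\hat H_r=\sum_i(S^{-1})_{ri}\,\ell_i,\qquad
\ell_i=-\frac{\hbar^2}{2}\left(\partial_i^2+\Xi_i\partial_i\right)+\sigma_i,
\qquad \Xi_i=\partial_i\log\frac{f}{|\det S|}.
\]
The quantization is separable exactly when each $\Xi_i$ depends only on
$\lambda_i$. This is the generalized Robertson condition of \cite{BDS,BMD}.
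Accordingly, we call a positive density $\omega$ \emph{separable} if near every
regular point
\begin{equation}\label{sep}
\omega=|\det S|\prod_i\kappa_i(\lambda_i)\,|d\lambda_i| .
\end{equation}
The next statement is the theorem of \cite{KM}, extended by continuity. We
include a short proof by a standard argument (compare \cite{BT}).

\begin{proposition}\label{comm}
If $\omega_{\bar g}$ is smooth, positive and separable, then
$[\hat H_r,\hat H_s]=0$ on $C^\infty(Q)$. In separation coordinates the system
$\hat H_r\Psi=E_r\Psi$, $r=1,\dots,n$, is equivalent to
\begin{equation}\label{ode}
-\frac{\hbar^2}{2\kappa_i}\,\partial_i(\kappa_i\partial_i\Psi)+\sigma_i\Psi
=\Big(\sum_rS_{ir}(\lambda_i)E_r\Big)\Psi,\qquad i=1,\dots,n .
\end{equation}
\end{proposition}

\begin{proof}
The identity $\ell_i=\sum_rS_{ir}\hat H_r$ gives (\ref{ode}). For $i\neq j$ the
operator $\ell_i$ commutes with $S_{js}$ and with $\ell_j$, so
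\[
0=[\ell_i,\ell_j]=\sum_{r,s}S_{ir}S_{js}[\hat H_r,\hat H_s].
\]
For $i=j$ the last sum vanishes by antisymmetry. Thus the commutators vanish at
regular points. Their coefficients are smooth, so they vanish everywhere.
\end{proof}

The problem is therefore to find a separable density which is smooth and
positive on all of $Q$.

\section{Classical St\"ackel systems near singular points}\label{s3}

Call a smooth distribution $D$ on an open subset of $Q$ \emph{invariant} if all
the operators $Ag$, $A\in\cK$, preserve it. Then $D^\perp$ is invariant too,
and every $A\in\cK$ splits as $A=A_D+A_{D^\perp}$.

\begin{lemma}\label{inv}
Let $D$ be invariant, of rank $d$. Then $D$ and $D^\perp$ are integrable. On a
connected immersed integral manifold of $D$ the tensors $A_D$ Poisson commute
and span a space of dimension at most $d$. In coordinates $(u,v)$ with $D$
spanned by $\partial_u$ and $D^\perp$ by $\partial_v$,
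\begin{equation}\label{mixed}
G_{D^\perp}^{lm}\,\partial_{v_m}A_D=A_{D^\perp}^{lm}\,\partial_{v_m}G_D .
\end{equation}
\end{lemma}

\begin{proof}
At regular points both distributions are spanned by coordinate directions, so
they are involutive everywhere by density. The terms of $\{A,B\}=0$ cubic in
$p_u$ show that the restrictions commute. In particular they are Killing
tensors of the induced metric. The terms of $\{G,A\}=0$ quadratic in $p_u$ and
linear in $p_v$ give (\ref{mixed}).

Suppose that a slice $v=\mathrm{const}$ contains a regular point. The $n-d$ rows
at that point whose directions lie in $D^\perp$ have zero $D$-part on an open
piece of the slice by (F2), and on the whole slice by (F1). This gives the
bound for a dense set of slices. It then holds for all slices, because linear
independence is an open condition. By (F1) it passes to connected integral
manifolds.
\end{proof}

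Fix $x_0\in Q$ and decompose $T_{x_0}Q$ into the maximal common eigenspaces of
$\cK$, of dimensions $n_a$. A generic element of $\cK$ has different eigenvalues
on them, and its spectral projectors extend them to invariant distributions
$D_a$ near $x_0$. Since each $D_a^\perp$ is integrable, there are coordinates
$y=(y_1,\dots,y_m)$, $y_a\in\R^{n_a}$, centred at $x_0$, with $D_a$ spanned by
$\partial_{y_a}$. Put $A_{[a]}=A_{D_a}$ and $Q_a=\{y_b=0\text{ for }b\neq a\}$,
and let $\cK_a$ be the space of restrictions $A_{[a]}|_{Q_a}$. We shrink the
chart whenever necessary.

\begin{lemma}\label{split}
Each $\cK_a$ is a St\"ackel algebra on $Q_a$ whose elements are multiples of the
metric at $0$. There are linear maps $\iota_a(y_a):\cK_a\to\cK$, smooth in
$y_a$, with the following properties.
\begin{enumerate}
\item[(i)] For $F\in\cK_a$, the value of $\iota_a(y_a)F$ at the point $y$ is
$F(y_a,p_a)$.
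\item[(ii)] The map $\bigoplus_a\iota_a(y_a):\bigoplus_a\cK_a\to\cK$ is an
isomorphism. At $y=0$ it is the inverse of the restriction map.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that all the restrictions of $A$ vanish. If $A=O(|y|^j)$, then
(\ref{mixed}) gives $\partial_{y_b}A_{[a]}=O(|y|^j)$ for $b\neq a$. Since
$A_{[a]}$ vanishes on $Q_a$, it follows that $A=O(|y|^{j+1})$. By induction and
(F1), $A=0$. Thus $\cK\to\bigoplus\cK_a$ is injective. As $\dim\cK_a\leq n_a$
by Lemma \ref{inv}, it is an isomorphism and $\dim\cK_a=n_a$. This proves the
first assertion.

Let $\cW_a(c)$ be the kernel of the map $A\mapsto A_{D_a^\perp}|_{\{y_a=c\}}$.
This map has rank at most $n-n_a$ by Lemma \ref{inv}. For $c=0$ it determines
the restrictions to all $Q_b$ with $b\neq a$, so its rank is exactly $n-n_a$.
Hence, for small $c$, the spaces $\cW_a(c)$ have dimension $n_a$ and depend
smoothly on $c$. Moreover $\cW_a(0)$ is the kernel of
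$\cK\to\bigoplus_{b\neq a}\cK_b$. The restriction $\cW_a(c)\to\cK_a$ is
therefore invertible for small $c$. Let $\iota_a(c)$ be its inverse; then (ii)
holds. Finally, by (\ref{mixed}) an element of $\cW_a(c)$ is constant along the
slice $\{y_a=c\}$, which gives (i).
\end{proof}

We keep the notation $\cW_a(y_a)=\im\iota_a(y_a)$. The lemma shows that $y$ is
regular if and only if each $y_a$ is regular for $\cK_a$. The rows of $\cK$ are
then the images of the rows of the $\cK_a$ under $\iota_a(y_a)$.

The next lemma will be used both locally and globally. Let $\Phi_t$ be the
geodesic flow and $\pi:T^*Q\to Q$ the projection. Let $X_u$ denote the
Hamiltonian vector field of a function $u$.

\begin{lemma}\label{transport}
Suppose that a Killing tensor has the form $A=a^{jl}u_ju_l$ near
$\zeta\in T^*Q$, where $a^{jl}=a^{lj}$ and $u_j$ are smooth and $u_j(\zeta)=0$.
Then at the point $\pi\Phi_t(\zeta)$
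\[
A=a^{jl}(\zeta)\,Y_j\otimes Y_l,\qquad Y_j=(\pi\circ\Phi_t)_*X_{u_j}(\zeta).
\]
\end{lemma}

\begin{proof}
We have $A=A\circ\Phi_{-t}$. Take the Hessian of both sides along the fibre at
$\Phi_t(\zeta)$. The fibre derivative of $u_j\circ\Phi_{-t}$ is the projection
of its Hamiltonian vector field. It equals $Y_j$ because $\Phi_t$ is symplectic.
\end{proof}

For instance, let $x$ be normal coordinates and suppose that the $1$-jet of a
Killing tensor $A$ vanishes at $0$. Write $A=a^{jl}(x,p)x_jx_l$ and take
$u_j=x_j$, $\zeta=(0,v)$, $t=1$. Then $Y_j=-\partial_j$, so
$A^{jl}(v)=a^{jl}(0,v)$, which is quadratic in $v$. Thus \emph{in normal
coordinates such a tensor equals its quadratic Taylor term}. (On symmetric
spaces these tensors are studied in \cite{MN}.)

We can now describe the algebras $\cK_a$. Below, $\theta$ is a point of the unit
sphere $S^k\subset\R^{k+1}$ and $C(\theta,p_\theta)$ is the contravariant round
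metric. If $k=0$, we put $C=0$ and $\theta=1$, and let $\rho$ take both signs.

\begin{proposition}\label{normal}
Let $n\geq2$ and suppose that all elements of $\cK$ are multiples of $G$ at some
point. In suitable normal coordinates $x$ at this point one of two cases occurs:
\begin{center}
\begin{tabular}{lllll}
conical: & $k=n-1$, & $x=\rho\theta$, & $w=\rho$, & $\cK=\R G\oplus\cU$;\\
parabolic: & $k=n-2$, & $x=(z,\rho\theta)$, & $w=(z,\rho)$, &
$\cK=\R G\oplus\R K\oplus\cU$.
\end{tabular}
\end{center}
Here $\cU$ is the space of elements with zero $1$-jet at $0$. It has dimension
$k$, its elements depend only on $(\theta,p_\theta)$, and for $k\geq1$ it is a
St\"ackel algebra on the round sphere $S^k$. Every $A\in\cK$ has the form
\begin{equation}\label{nf}
A=A'(w,p_w)+A''(w),\qquad
A''(w)=\frac{A'^{\rho\rho}(w)}{\rho^2}\,C+\tilde A(w)\in\cU .
\end{equation}
The tensor $A'$ is smooth near $w=0$, and invariant under $\rho\mapsto-\rho$ if
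$k\geq1$. The $\cU$-valued function $\tilde A$ is smooth in $x$.

In the conical case $G'=p_\rho^2$. In the parabolic case $K(0)=0$, and the
operator $K'(G')^{-1}$ has distinct eigenvalues $\xi_+>\xi_-$ for $w\neq0$. Its
trace $\tau$ and determinant $\delta$ are smooth in $x$. If moreover $k\geq1$,
then
\begin{equation}\label{par}
\delta=-\rho^2u\ \text{ with $u$ smooth and }u(0)=1,\qquad
K''-\tau G''\ \text{ is smooth as a $\cU$-valued function.}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the flat limit.} By (F1), the lowest Taylor terms of the elements
of $\cK$ span an $n$-dimensional space
$\cK^0=\R|p|^2\oplus\cK^0_1\oplus\cK^0_2$, graded by the degree in $x$. Taking
lowest terms in the commutation relations, we see that $\cK^0$ is a St\"ackel
algebra on Euclidean space.

Let $L$ be given by (F4). The Killing tensor $(\tr L)|p|^2-L$ lies in $\cK^0$ by
Lemma \ref{dense}, and so do its homogeneous parts. Its constant part is
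therefore scalar. Hence $L_0$ is scalar, and $m\neq0$ or $b\neq0$. After a
rotation, $\cK^0$ thus contains one of the tensors
\[
|x|^2|p|^2-(x\cdot p)^2,\qquad K^0=2z|p|^2-2p_z\,(x\cdot p).
\]
These define the conical and the parabolic case. For $k\geq1$ and $\rho\neq0$,
the tangent space to the sphere $w=\mathrm{const}$ is a full eigenspace of the
tensor in question. Indeed, for the first tensor its eigenvalue is $\rho^2$ and
the other eigenvalue is $0$. For $K^0$ its eigenvalue is $2z$ and the others
are $z\pm|x|$.

So near a regular point, $k$ of the separation coordinates of $\cK^0$ are
functions of $\theta$ and the others are functions of $w$. Dilations preserve
$\cK^0$, $\theta$ and $p_\theta$. By (F2) they fix the $k$ angular rows, which
therefore lie in $\cK_2^0$. By a dimension count these rows span $\cK_2^0$, and
$\cK_1^0$ is $0$ or $\R K^0$, respectively. It follows that the elements of
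$\cK_2^0$ depend only on $(\theta,p_\theta)$. Also $C\in\cK_2^0$ by Lemma
\ref{dense}.

By the consequence of Lemma \ref{transport} noted above, $\cU=\cK^0_2$. In the
parabolic case we choose $K\in\cK$ with lowest term $K^0$.

\emph{Step 2: formula (\ref{nf}).} There is nothing to prove for $k=0$, so let
$k\geq1$. For $\rho\neq0$ the distribution $\im C$ is invariant. Its
$g$-orthogonal complement is integrable, and it contains the Euler vector field
by the Gauss lemma. Hence it is preserved by dilations. Letting the dilation
factor tend to zero, we see that it equals the Euclidean orthogonal complement.
Consequently $A=A'+A''$, with $A'$ quadratic in $p_w$ and $A''$ quadratic in
$p_\theta$. The relation $\{A,C\}=0$ shows that $A'$ does not depend on
$\theta$. Lemma \ref{inv}, applied to the sphere $w=\mathrm{const}$, gives
$A''(w)\in\cU$.

Fix $\theta$ regular for $\cU$ and let $\rho$ take both signs. Then $A'$ and
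$A''$ are blocks of the Cartesian components of $A$ along a line or a plane, so
they are smooth tensors there. Since $\theta$ and $-\theta$ give the same $A'$
and the same element $A''(w)$, both are invariant under $\rho\mapsto-\rho$. The
Cartesian components of an element of $\cU$ are $\rho^2$ times their values at
$\theta$, and these values determine the element. Hence $\rho^2A''(w)$ is a
smooth $\cU$-valued function, even in $\rho$.

At $\rho=0$ the form $A$ takes the value $A'^{\rho\rho}$ on every unit covector
of $\R^{k+1}$. Its block on $\R^{k+1}$ is thus $A'^{\rho\rho}$ times the
identity, which means that $\rho^2A''=A'^{\rho\rho}C$ at $\rho=0$. Now
(\ref{nf}) follows from (F5). In the conical case $G'=p_\rho^2$ by the Gauss
lemma.

\emph{Step 3: the parabolic case.} We have
$K'=2zp_\rho^2-2\rho\,p_zp_\rho+O(|w|^2)$. Hence $\xi_\pm=z\pm|w|+O(|w|^2)$ and
$\delta=-\rho^2+O(|w|^3)$. Let $k\geq1$. Then $\tau$ and $\delta$ are even in
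$\rho$, and $G'$, $K'$ are diagonal on the axis $\rho=0$. The axis is a geodesic
through $0$ with momentum $dz$, and $K(0)=0$, so $K'^{zz}=0$ on it. Thus
$\delta$ and $K'^{\rho\rho}-\tau G'^{\rho\rho}$ vanish on the axis. By (F5) both
are divisible by $\rho^2$, which gives (\ref{par}).
\end{proof}

Return to an arbitrary point $x_0$. Applying Proposition \ref{normal} to each
$\cK_a$ with $n_a\geq2$ we get spaces $\cU_a\subset\cK_a$. For $n_a=1$ put
$\cU_a=0$.

The restriction of $\iota_a(y_a)$ to $\cU_a$ does not depend on $y_a$. To see
this, take $y_a$ with $\rho\neq0$ and $\theta$ regular for $\cU_a$, and fix
regular values of the other $y_b$. By (\ref{nf}), the points obtained on
replacing $y_a$ by $ty_a$, $0<t\leq1$, are all regular. They have the same
angular coordinates, so by (F2) the angular rows of $\cK$ do not depend on $t$.
The angular rows of $\cK_a$ span $\cU_a$. Hence $\iota_a(y_a)=\iota_a(0)$ on
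$\cU_a$ for a dense set of $y_a$, and so for all $y_a$.

We may therefore regard $\cU_a$ as a fixed subspace of $\cK$, contained in every
$\cW_a(y_a)$. Throughout the chart its elements depend only on the angular
variables of the factor $Q_a$ and their momenta. Lemma \ref{split}(ii) gives
\begin{equation}\label{jet}
\{A\in\cK:\ \text{the $1$-jet of $A$ at $x_0$ is zero}\}=\bigoplus_a\cU_a .
\end{equation}
We call a nonzero subspace $\cU\subset\cK$ a \emph{spherical block} if it occurs
as $\cU_a$ at some point of $Q$. The corresponding element $C\in\cU$ is its
\emph{Casimir}.

\section{Spherical blocks on complete manifolds}\label{s4}

A smooth density behaves like $\rho^kd\rho$ times the round volume where a
sphere $S^k$ shrinks to a point. Each spherical block thus restricts some of the
functions $\kappa_i$ in (\ref{sep}). We have to show that the restrictions
coming from different points are compatible. In this section $g$ is complete.

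Let $\cU$ be a spherical block of dimension $k$, with Casimir $C$. In a chart
where it occurs, denote by $v$ all the coordinates other than $\theta$. Fix a
sphere $\Sigma=\{v=v_0\}$ with $\rho\neq0$. For a constant covector $\eta$ define
\[
\psi_t:\Sigma\to Q,\qquad
\psi_t(\theta)=\pi\Phi_t(\theta,\ v_0,\ p_\theta=0,\ p_v=\eta).
\]
Lemma \ref{transport} with $u_j=p_{\theta_j}$ gives
\begin{equation}\label{push}
A(\psi_t(\theta))=(d\psi_t\otimes d\psi_t)\,A(\theta),\qquad A\in\cU .
\end{equation}
Every $x\in Q$ is joined to the compact set $\Sigma$ by a shortest geodesic,
which is orthogonal to $\Sigma$. This geodesic is $\psi_t(\theta_0)$,
$0\leq t\leq1$, for suitable $\eta$ and $\theta_0$. So (\ref{push}) describes
$\cU$ at every point of $Q$.

\begin{lemma}\label{global}
The following statements hold on all of $Q$.
\begin{enumerate}
\item[(i)] $C\geq0$, and each $A\in\cU$ satisfies $|A|\leq\mathrm{const}\cdot C$.
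\item[(ii)] Where $\rank C=k$, the integral manifolds of $\im C$ with the
contravariant metric $C$ are locally isometric to the unit sphere.
\item[(iii)] Near a regular point $\rank C=k$, and $\cU$ is spanned by the rows
$S_i$, $i\in I(\cU)$, where $I(\cU)=\{i:\partial_i\in\im C\}$.
\item[(iv)] At every point $\rank C$ is $0$ or $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) holds on $\Sigma$ and is carried over by (\ref{push}). The same
formula gives $\im C(x)=\im d\psi_1(\theta_0)$, so $\rank C\leq k$. If
$\rank C(x)=k$, then $\psi_1$ near $\theta_0$ is the local isometry required in
(ii).

At a regular point the values of $\cU$ form a $k$-dimensional space of diagonal
tensors with images in $\im C$. The latter is spanned by at most $k$ coordinate
directions, and (iii) follows. Statement (iv) is proved in the Appendix.
\end{proof}

\begin{lemma}\label{types}
Let $x_0$ be any point, with the notation of Section \ref{s3}, and let $\cU$ be
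any spherical block, with Casimir $C$. Then one of the following holds.
\begin{enumerate}
\item[$(\alpha)$] $C(x_0)\neq0$, and there is a set $\mathcal A$ of indices such
that near $x_0$
\[
\im C=\bigoplus_{a\in\mathcal A}D_a,\qquad
\cU=\bigoplus_{a\in\mathcal A}\cW_a(y_a).
\]
\item[$(\beta)$] $C(x_0)=0$, and $\cU\subset\cU_a$ for some $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $C(x_0)\neq0$. The operator $Cg$ is scalar on each $D_a(x_0)$. Let
$\mathcal A$ consist of those $a$ for which this scalar is nonzero. By Lemma
\ref{global}(iv), $\sum_{a\in\mathcal A}n_a=k$. The blocks $C_{[a]}$,
$a\in\mathcal A$, remain definite near $x_0$ and $\rank C\leq k$, which gives the
formula for $\im C$. The formula for $\cU$ holds at regular points by Lemma
\ref{global}(iii), and elsewhere by continuity.

Suppose that $C(x_0)=0$. By Lemma \ref{global}(i), all elements of $\cU$ are
$O(|y|^2)$, so $\cU\subset\bigoplus\cU_a$ by (\ref{jet}). Write $C=\sum F_a$ with
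$F_a\in\cU_a$. Each $F_a$ depends only on $(y_a,p_a)$. Near a regular point the
metric in Lemma \ref{global}(ii) is therefore a product, with one factor for
each nonzero $F_a$. A round sphere is not locally a nontrivial product, so only
one $F_a$ is nonzero. Lemma \ref{global}(i) then gives $\cU\subset\cU_a$.
\end{proof}

\begin{proposition}\label{nested}
Two spherical blocks are either nested or have zero intersection. A spherical
block determines its Casimir up to a constant factor.
\end{proposition}

\begin{proof}
Let $\cU\cap\cU'\neq0$. Choose $x_0$ at which $\cU'=\cU_b\subset\cW_b(0)$ and
apply Lemma \ref{types} to $\cU$. Recall that $\cK=\bigoplus\cW_a(0)$. In case
$(\alpha)$ we get $b\in\mathcal A$, so $\cU'\subset\cU$. In case $(\beta)$ we get
$a=b$, so $\cU\subset\cU'$.

Let $C$ and $\bar C$ be Casimirs of $\cU$ coming from two points. For $k=1$ they
are proportional, so let $k\geq2$. Take a sphere $\Sigma$ belonging to $C$. By
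Lemma \ref{global}(i) and (ii), $\bar C$ is a metric of curvature $1$ on
$\Sigma$. As $\Sigma$ is closed and simply connected, both metrics make it a
unit sphere.

Let $c$ be the maximum or the minimum of $\bar C$ on
$\{C=1\}\subset T^*\Sigma$. Since $\{C,\bar C\}=0$, this value is attained along
a whole orbit of $X_C$, and $d\bar C=c\,dC$ on that orbit. The corresponding
great circle is therefore a simple closed geodesic of $\bar C$, of length
$2\pi/\sqrt c$. Hence $c=1$ for both extrema, and $\bar C=C$.
\end{proof}

\section{Global separable minimal quantizations}\label{s5}

We continue to assume that $g$ is complete. Let $\cB$ be the set of spherical
blocks which are maximal under inclusion. By Lemma \ref{global}(iii) and
Proposition \ref{nested}, the sets $I(\cU)$, $\cU\in\cB$, are disjoint at every
regular point. In particular $\cB$ is finite. Call an index $i$ \emph{free} if
it lies in none of these sets.

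Give $\cK$ the Euclidean norm in which $A_1,\dots,A_n$ are orthonormal. For a
set $I$ of indices let $\|S_I\|$ be the norm of $\bigwedge_{i\in I}S_i$, so that
$\|S_{\{1,\dots,n\}}\|=|\det S|$. Choose an arbitrary smooth real function $h$ on
the projective space $\mathbb P(\cK)$. For nonzero $s\in\cK$ lying in no member
of $\cB$, put
\begin{equation}\label{nu}
\nu(s)=\frac{e^{h([s])}}{\|s\|^{1/2}}\prod_{\cU\in\cB}
\left(\frac{\dist(s,\cU)}{\|s\|}\right)^{(\dim\cU-1)/2}.
\end{equation}
Note that $\nu(cs)=|c|^{-1/2}\nu(s)$. For each $\cU\in\cB$ fix a Casimir
$C_{\cU}$, and let
$\vol(C_{\cU})=\prod_{i\in I(\cU)}(C_{\cU}^{ii})^{-1/2}|d\lambda_i|$ be its volume
density. On the regular set define
\begin{equation}\label{omega}
\omega=|\det S|\ \prod_{\cU\in\cB}\frac{\vol(C_{\cU})}{\|S_{I(\cU)}\|}\
\prod_{i\ \mathrm{free}}\nu(S_i)\,|d\lambda_i| .
\end{equation}

Replacing $\partial_i$ by $c\,\partial_i$ replaces $S_i$ by $c^2S_i$ and
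$d\lambda_i$ by $d\lambda_i/c$, and this leaves (\ref{omega}) unchanged. So
$\omega$ is a well defined smooth positive density on the regular set, and it
may be computed in any frame of common eigenvectors.

It is also separable. The factor belonging to a free index depends on one
coordinate only. For $\cU\in\cB$ the rows $S_i$, $i\in I(\cU)$, written in an
orthonormal basis of $\cU$, form a St\"ackel matrix for the metric $C_{\cU}$,
with determinant $\pm\|S_{I(\cU)}\|$. This metric has constant curvature. By
(F3), $\vol(C_{\cU})/\|S_{I(\cU)}\|$ is a product of densities in one variable.

It remains to prove that $\omega$ is smooth and positive near an arbitrary point
$x_0$. We use the notation of Section \ref{s3}. We write $f_1\sim f_2$ if
$f_1/f_2$ extends from a dense set to a smooth positive function near $x_0$.

\medskip\noindent\emph{Reduction to one factor.}
Let $I_a$ be the set of indices whose directions lie in $D_a$. The rows with
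$i\in I_a$ span $\cW_a(y_a)$, and these spaces are independent and smooth in
$y$. Hence $\|S_I\|\sim\prod_{I_a\subset I}\|S_{I_a}\|$ whenever $I$ is a union of
sets $I_a$. In particular $|\det S|\sim\prod_a\|S_{I_a}\|$. A block $\cU\in\cB$
of type $(\alpha)$ thus contributes to (\ref{omega}) the factor
\[
\frac{\prod_{a\in\mathcal A}\|S_{I_a}\|}{\|S_{I(\cU)}\|}\,\vol(C_{\cU})
\sim\vol(C_{\cU})\sim\prod_{a\in\mathcal A}|dy_a| .
\]

Consider an index $a$ which belongs to no such set $\mathcal A$. If
$\cU_a\neq0$, then the maximal block containing $\cU_a$ cannot be of type
$(\alpha)$. By Lemma \ref{types} it equals $\cU_a$. Conversely, every member of
$\cB$ of type $(\beta)$ equals some $\cU_a$ by maximality, and this $a$ lies in
no $\mathcal A$ by Proposition \ref{nested}. So it suffices to prove, for each of
the remaining indices $a$, that
\begin{equation}\label{claim}
\omega_a:=\frac{\|S_{I_a}\|}{\|S_J\|}\,\vol(C)
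\prod_{i\in I_a\setminus J}\nu(S_i)\,|d\lambda_i|\ \sim\ |dy_a| .
\end{equation}
Here $J=I(\cU_a)$, and by Proposition \ref{nested} we may take for $C$ the
Casimir of $\cU_a$ at $x_0$. Put $k=\dim\cU_a$. If $k=0$, then $J$ is empty and
$\|S_J\|=\vol(C)=1$.

The quotient $\|S_{I_a}\|/\|S_J\|$ is the volume spanned in $\cK/\cU_a$ by the
rows with $i\in I_a\setminus J$. All members of $\cB$ other than $\cU_a$ lie in
$\bigoplus_{b\neq a}\cW_b(0)$. Hence
\begin{equation}\label{nu0}
\nu(s)=\nu_0(s)\dist(s,\cU_a)^{(k-1)/2}\quad(k\geq1),\qquad
\nu(s)=\nu_0(s)\quad(k=0),
\end{equation}
where $\nu_0$ is smooth and positive near $\cW_a(0)\setminus\{0\}$. If $n_a=1$,
the only row is a smooth nonzero section of $\cW_a$, and (\ref{claim}) follows.
For $n_a\geq2$ we apply Proposition \ref{normal} to $\cK_a$. In the rest of the
argument $G$ and $K$ denote elements of $\cK_a$, and $\iota=\iota_a(y_a)$.

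\medskip\noindent\emph{The conical case.}
By (\ref{nf}), the radial row is $S_\rho=\iota G-C/\rho^2-\tilde G$. Thus
\[
\frac{\|S_{I_a}\|}{\|S_J\|}=\dist(S_\rho,\cU_a)=\dist(\iota G,\cU_a)\sim1 .
\]
The vector $\rho^2S_\rho$ is smooth in $y_a$ and equals $-C$ at $0$. By
(\ref{nu0}),
\[
\nu(S_\rho)=\rho\,\nu(\rho^2S_\rho)\sim\rho\,(\rho^2)^{(k-1)/2}=\rho^k .
\]
Hence $\omega_a\sim\rho^k|d\rho|\vol(C)=|dy_a|$.

\medskip\noindent\emph{The parabolic case.}
Put $\Delta=\xi_+-\xi_-$ and
\[
R_\pm=\iota(K-\xi_\pm G)-(K''-\xi_\pm G'')\in\cK .
\]
The value of $R_\pm$ at $y$ is $K'-\xi_\pm G'$. If $e_\pm$ are unit eigenvectors
of $K'(G')^{-1}$, this value is $\mp\Delta\,e_\mp\otimes e_\mp$. In the frame
$e_\pm$ the two free rows are therefore $\mp R_\pm/\Delta$, and the product of
the dual covectors is the area density of $G'$, which is $\sim|dz\,d\rho|$.
Modulo $\cU_a$ we have $R_+\wedge R_-=\Delta\,\iota K\wedge\iota G$. So
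$\|S_{I_a}\|/\|S_J\|\sim1/\Delta$. This factor cancels against the factor
$\Delta$ in $\nu(R_+/\Delta)\nu(R_-/\Delta)=\Delta\,\nu(R_+)\nu(R_-)$, and
\begin{equation}\label{RR}
\omega_a\sim\nu(R_+)\,\nu(R_-)\,|dz\,d\rho|\,\vol(C).
\end{equation}

We claim that
\begin{equation}\label{q}
\nu(R_\pm)=|\xi_\pm|^{k/2}\,q(y_a,\xi_\pm),
\end{equation}
where $q(y_a,\xi)$ is smooth and positive near $(0,0)$ and is the same function
for both signs. For $k=0$ take $q=\nu_0(\iota(K-\xi G))$. For $k\geq1$ the
relation $\xi_\pm^2=\tau\xi_\pm-\delta$ gives $\xi_\pm R_\pm=P(y_a,\xi_\pm)$, where
\[
P(y_a,\xi)=\xi\,\iota(K-\xi G)-\xi\,(K''-\tau G'')-\delta\,G'' .
\]
By (\ref{nf}) and (\ref{par}), $P$ is smooth and $P(0,0)=C\neq0$. Since
$\nu(R_\pm)=|\xi_\pm|^{1/2}\nu(\xi_\pm R_\pm)$, formula (\ref{nu0}) yields
(\ref{q}) with
\[
q=\nu_0(P)\,\dist\big(\iota(K-\xi G),\cU_a\big)^{(k-1)/2}.
\]

The function $q(y_a,\tau/2+t)\,q(y_a,\tau/2-t)$ is even in $t$. By (F5) it is
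smooth in $(y_a,t^2)$. Substituting $t^2=\tau^2/4-\delta$ we get
$q(y_a,\xi_+)\,q(y_a,\xi_-)\sim1$. Hence
$\nu(R_+)\nu(R_-)\sim|\delta|^{k/2}\sim\rho^k$, and (\ref{RR}) becomes
$\omega_a\sim\rho^k|dz\,d\rho|\vol(C)=|dy_a|$. This proves (\ref{claim}).

\medskip
Completeness was used only to control blocks coming from other points. If $g$ is
not complete, restrict to a chart at $x_0$ and let $\cB$ consist of the nonzero
spaces $\cU_a$ at that point, with their Casimirs. By Section \ref{s3}, at every
regular point of the chart these spaces are spanned by disjoint sets of rows,
and their Casimirs are round metrics. So (\ref{omega}) is again separable, and
the proof of (\ref{claim}) applies to every $a$. Together with Proposition
\ref{comm} this establishes our main result.

\begin{theorem}\label{main}
Let (\ref{H}) be a St\"ackel system on a Riemannian manifold $(Q,g)$.
\begin{enumerate}
\item[(a)] Suppose that $g$ is complete. For every
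$h\in C^\infty(\mathbb P(\cK))$ the density (\ref{omega}) extends to a smooth
positive separable density on $Q$. The minimal quantization (\ref{min}) in the
smooth metric
\[
\bar g=(\omega/\omega_g)^{2/n}\,g
\]
gives $n$ operators which are symmetric in $L^2(Q,\omega)$ and commute on all of
$Q$. Near every regular point their joint eigenvalue problem separates into the
equations (\ref{ode}).
\item[(b)] Without the assumption of completeness, a metric $\bar g$ conformal
to $g$ with these properties exists in a neighbourhood of every point, regular
or singular.
\end{enumerate}
\end{theorem}

\section{Quantum integrability in the Hilbert space of the whole
manifold}\label{s6}

As in \cite{BMD}, the operators can be moved to the Hilbert space
$L^2(Q,\omega_g)$ of the kinetic metric. Multiplication by
$U=(\omega/\omega_g)^{1/2}$ is an isometry onto that space, and
\[
U\hat H_rU^{-1}=-\frac{\hbar^2}{2}\nabla_iA_r^{ij}\nabla_j+V_r+\hbar^2W_r,
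\qquad W_r=\frac{1}{2U}\nabla_i\big(A_r^{ij}\nabla_jU\big).
\]
By Theorem \ref{main}, on a complete manifold the corrections $W_r$ are smooth
everywhere. Thus smooth potentials of order $\hbar^2$ always suffice to make the
Laplace--Beltrami quantization commutative. On a closed manifold we also get a
spectral statement.

\begin{theorem}
Let $Q$ be closed. The operators of Theorem \ref{main}(a) are essentially
self-adjoint on $C^\infty(Q)$, and their spectral projections commute. They have
a common orthonormal basis of smooth eigenfunctions in $L^2(Q,\omega)$. On a box
of separation coordinates every joint eigenfunction is a sum of at most $2^n$
product solutions of (\ref{ode}). Every joint eigenspace has dimension at most
$2^n$.
\end{theorem}

\begin{proof}
The operator $\hat H_1$ is elliptic and symmetric. Its eigenspaces are therefore
finite-dimensional, consist of smooth functions and span a dense subspace. The
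other $\hat H_r$ act on each of them as commuting symmetric matrices, which gives
the basis. A symmetric operator with an orthonormal eigenbasis in its domain is
essentially self-adjoint, and operators diagonal in one basis have commuting
spectral projections.

On a box, the solution space of (\ref{ode}) is the tensor product of the
solution spaces of $n$ ordinary differential equations of second order. It has
dimension $2^n$. By unique continuation \cite{Aro}, an eigenfunction of
$\hat H_1$ is determined by its restriction to the box.
\end{proof}

The first example illustrates formula (\ref{omega}). The second shows that
Theorem \ref{main}(a) is false without completeness.

\begin{example}\rm
On $S^3$ with spherical coordinates $(r,\theta,\phi)$ let $\cK$ be spanned by
\[
G=p_r^2+\frac{C}{\sin^2r}+c\,p_\phi^2,\qquad
C=p_\theta^2+\frac{p_\phi^2}{\sin^2\theta},\qquad p_\phi^2,
\]
where $c$ is a smooth positive function of $\cos r$. Here $\det S=1$. The
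Riemannian density
\[
\omega_g=\frac{\sin^2r\,\sin\theta}{\sqrt{1+c\,\sin^2r\,\sin^2\theta}}\,
|dr\,d\theta\,d\phi|
\]
is smooth but not separable. The density $|\det S|\,|dr\,d\theta\,d\phi|$ is
separable but blows up along the circle $\sin r\sin\theta=0$. The only maximal
spherical block is spanned by $C$ and $p_\phi^2$, and (\ref{omega}) with $h=0$
gives
\[
\omega=\frac{\sin^2r\,\sin\theta}{\sqrt{1+(1+c^2)\sin^4r}}\,
|dr\,d\theta\,d\phi| ,
\]
which is separable, smooth and positive.
\end{example}

\begin{example}\rm
In the cylinder $(\R/2\pi\mathbb Z)\times\R$ with coordinates $(\theta,z)$
consider the open sets $B_1=(0,\pi)\times(0,1)$,
$B_2=(\R/2\pi\mathbb Z)\times(4,5)$ and the corridor joining them,
\[
B_3=\big((1,1.1)\times(0,3)\big)\cup\big((1,2.1)\times(2,3)\big)
\cup\big((2,2.1)\times(2,5)\big).
\]
Their union $B$ is connected. Take a smooth $\chi\geq0$ with $\chi(\theta)=1$ for
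$\theta\leq1.1$ and $\chi(\theta)=0$ for $\theta\geq2$. Put $v=1/\sin^2\theta$ on
$B_1$, $v=0$ on $B_2$ and $v=\chi(\theta)/\sin^2\theta$ on $B_3$. This is a smooth
function on $B$ with $\partial_zv=0$. On $Q_0=(0,1)\times B\times S^1$, with
coordinates $(r,\theta,z,\phi)$, the tensors
\[
G=p_r^2+\frac{C}{r^2}+p_z^2+p_\phi^2,\qquad C=p_\theta^2+v\,p_\phi^2,\qquad
p_z^2,\qquad p_\phi^2
\]
span a St\"ackel algebra with $|\det S|=1$.

For $z<1$ regard $(r,\theta,\phi)$ as spherical coordinates in a ball, and add
the missing axis. For $z>4$ regard $(r,\theta)$ as polar coordinates in a disc,
and add the centre. We obtain a connected four-dimensional manifold $Q$. All four
tensors extend smoothly to $Q$, and $G$ remains positive definite.

Let $f\,|dr\,d\theta\,dz\,d\phi|$ be a separable density. As $B\times S^1$ is
connected, $r\,\partial_r\log f$ is a function of $r$ alone on $Q_0$. If the
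density is smooth and positive on $Q$, then as $r\to0$ this function tends to $2$
for $z<1$ and to $1$ for $z>4$. This is impossible. Hence no smooth metric on $Q$
gives a separable minimal quantization of this system.
\end{example}

\section{Appendix}

We prove Lemma \ref{global}(iv), which says that a sphere cannot collapse
partially. Suppose that $\rank C(x)<k$, and let $\psi_t(\theta_0)$,
$0\leq t\leq1$, be a shortest geodesic from $\Sigma$ to $x$. By (\ref{push}),
$\psi_1$ is not an immersion. Let $t_*\in(0,1]$ be the first time at which
$\psi_t$ fails to be an immersion somewhere on $\Sigma$.

It suffices to show that $d\psi_{t_*}=0$ on all of $\Sigma$. Indeed, then
$\psi_{t_*}(\theta_0)$ is a focal point of $\Sigma$. A shortest geodesic has no
focal point before its end, so $t_*=1$, and $C(x)=0$ by (\ref{push}).

\medskip\noindent\emph{The kernel of $d\psi_{t_*}$ is the image of an element of
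$\cU$.}
For $t<t_*$ the map $\psi_t$ is an immersed integral manifold of $\im C$. By
Lemma \ref{inv} and (\ref{push}), the contravariant induced metric
$F_t=(\psi_t^*g)^{-1}$ belongs to $\cU$.

Fix $\theta$. The fields $Y_e(t)=d\psi_t(e)$, $e\in T_\theta\Sigma$, are Jacobi
fields of a family of geodesics orthogonal to $\Sigma$. Hence
$g(\dot Y_e,Y_{e'})=g(Y_e,\dot Y_{e'})$, where the dot is the covariant
derivative. Let $E_\theta=\ker d\psi_{t_*}(\theta)$. For $e\in E_\theta$ we have
$Y_e(t)/(t-t_*)\to\dot Y_e(t_*)$. These limits depend injectively on $e$, and by
the identity above they are orthogonal to $\im d\psi_{t_*}(\theta)$.

Choose a basis of $E_\theta$ and extend it to a basis of $T_\theta\Sigma$. In this
basis $\psi_t^*g=T_tM_tT_t$, where $T_t$ is diagonal, with entries $t-t_*$ on
$E_\theta$ and $1$ elsewhere. By the previous paragraph, $M_t$ tends to a
positive definite block diagonal matrix. Therefore the limit
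\[
F=\lim_{t\nearrow t_*}(t-t_*)^2F_t
\]
exists at every $\theta$, is semidefinite and has image $E_\theta$. Since $\cU$ is
finite-dimensional, $F\in\cU$.

Now $\rank F+\rank d\psi_{t_*}=k$, and both ranks are lower semicontinuous. So
both are constant on $\Sigma$. Thus $E=\im F$ is a smooth nonzero distribution on
the round sphere $(\Sigma,C)$, invariant for the St\"ackel algebra $\cU$.

\medskip\noindent\emph{This kernel is the whole tangent space.}
Suppose that $E^\perp\neq0$. We use the Riccati argument familiar from totally
geodesic foliations \cite{Fer}. Apply (\ref{mixed}) on $\Sigma$ with $D=E^\perp$
and $A=F$. Here $A_D=0$ and $A_{D^\perp}$ is nondegenerate, so $\partial_vC_D=0$.
Locally the round metric is therefore $g_1(u)+g_2(u,v)$, where $g_1$ is a metric
in the variables $u$ along $E^\perp$ and $g_2$ is a metric in the variables $v$
along $E$.

Let $\gamma$ be a unit speed great circle tangent to $E^\perp$ at one point. It
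stays tangent to $E^\perp$, since $F$ is conserved and semidefinite. The local
form of the metric shows that the fields $\partial_v$ are Jacobi fields along
$\gamma$, and that $\nabla_{\dot\gamma}\partial_v=N\partial_v$ for a symmetric
operator $N$ on $E$. Up to sign, $N$ is the shape operator of the leaves of $E$
in the direction $\dot\gamma$, so it is defined for all times.

The Jacobi equation gives $\dot N+N^2+1=0$. Consequently $\beta=\tr N/\rank E$
satisfies $\dot\beta\leq-1-\beta^2$ on the whole real line. This is impossible,
because $\arctan\beta$ is bounded. Hence $E=T\Sigma$ and $d\psi_{t_*}=0$, as
required.

\end{document}
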